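# A short proof of Fukushima's decomposition for all quasi-regular local semi-Dirichlet forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma, Ma and Sun proved Fukushima's decomposition for the diffusion of a quasi-regular local semi-Dirichlet form, assuming that the form is locally comparable to Dirichlet forms. We give a short proof that does not need this assumption. The main estimate comes from applying the $L^2$-contractivity of the semigroup to one function. The zero-energy part is the limit of a single sequence of Lebesgue integrals, so no Revuz measures and no pasting are needed. We also obtain the transformation formula without the assumption.

## 1. Introduction

**Known results.** Fukushima [Fu] proved the decomposition
$$\tilde u(X_t)-\tilde u(X_0)=M_t+N_t$$
into a martingale and a functional of zero energy for symmetric Dirichlet forms. For semi-Dirichlet forms the dual semigroup need not be sub-Markovian, and the classical energy estimate is unavailable. The following results are known.

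- L. Ma, Z.-M. Ma and W. Sun [MMS, Theorem 2.4] proved the decomposition for local forms and $u\in D(\mathcal E)_{loc}$. They assume *local control* [MMS, Assumption 2.3]: on each set of a quasi-open exhaustion, the form has the same domain as some Dirichlet form, with an equivalent norm.
- Oshima [O, Theorem 5.1.5] treated regular forms and bounded $u\in D(\mathcal E)$, using an auxiliary bilinear form and a weak notion of energy. He assumes a contraction condition $(\mathcal E.5)$.
- Z.-M. Ma, Sun and Wang [MSW] and Chen, L. Ma and Sun [CMS] allow jumps. They weaken local control to an assumed local bound on $\mathcal E(uv,uv)$.

The proofs in [MMS, MSW, CMS] follow one route. The Revuz correspondence and a special class of measures of finite energy integral give completeness of a space of martingale functionals. A product estimate then gives a decomposition for each part process. Finally these decompositions, which live in different filtrations, are shown to be consistent and are pasted together.

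**What is new.** We prove the full conclusion of [MMS, Theorem 2.4], with the same classes of functionals, for *every* quasi-regular local semi-Dirichlet form. To my knowledge, all earlier proofs need an additional hypothesis. We do not treat jumps. There are three simplifications.

1. An elementary inequality (Lemma 1) replaces the product estimate and the hypothesis behind it.
2. An application of Fubini's theorem (Lemma 2) and the strong Markov property replace the Revuz correspondence, the special measures and the completeness theorem.
3. One approximating sequence for the original process works on all localizing sets at once, so there is nothing to paste.

Approximation by potentials is Fukushima's original idea. Lemma 1 is a quantitative version of the Beurling–Deny principle that taking the modulus decreases energy. The seminorm in Lemma 2 is a discounted version of the regularized quadratic variation of Russo and Vallois [RV]. Passing from "almost everywhere" to "quasi-everywhere" through excessive functions is classical. No result of [MMS, MSW, CMS], and no earlier case of the decomposition, is used.

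## 2. Statement and background

Let $E$ be a metrizable Lusin space with a $\sigma$-finite Borel measure $m$. Let $(\mathcal E,\mathcal D)$ be a quasi-regular local semi-Dirichlet form on $L^2=L^2(E;m)$, and give $\mathcal D$ the norm $\mathcal E_1(v,v)^{1/2}$.

Let $(X_t,\mathcal F_t,\theta_t,\mathbb P_x)$ be the properly associated diffusion, with semigroup $P_t$, resolvent $R_\alpha$, lifetime $\zeta$ and cemetery $\Delta$. It is a Borel right process with paths continuous on $[0,\zeta)$. Functions vanish at $\Delta$. Put
$$\tau_B=\inf\{t>0:X_t\notin B\},\qquad \sigma_B=\inf\{t>0:X_t\in B\}.$$

A *nest* is an increasing sequence of closed sets $F_n$ such that the members of $\mathcal D$ vanishing a.e. off some $F_n$ are dense in $\mathcal D$. Exceptional sets, "q.e.", quasi-open sets and quasi-continuous functions are defined from nests as usual. When no measure is named, "a.s." means $\mathbb P_x$-a.s. for q.e. $x$.

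### The classes of [MMS]

Let $\Theta$ be the family of sequences of quasi-open sets that increase to $E$, up to exceptional sets. We write $u\in\mathcal D_{loc}$ if there are $\{U_j\}\in\Theta$ and $u_j\in\mathcal D$ with $u=u_j$ a.e. on $U_j$. Its quasi-continuous version is $\tilde u$.

An *additive functional* (AF) is an adapted process $A$ with the following properties on a shift-invariant a.s. event. It starts at $0$, is right-continuous, is finite with left limits before $\zeta$, is constant from $\zeta$ on, and satisfies $A_{s+t}=A_s+A_t\circ\theta_s$. For a *local AF*, the last identity is required only when $s+t<\zeta$. Two local AFs are *equivalent* if they agree a.s. on $[0,\zeta)$.

For quasi-open $V$, let $X^V$ be $X$ killed at $\tau_V$. An AF of $X^V$ is adapted to the completed natural filtration of $X^V$, and its additivity reads
$$A_{s+t}-A_s=1_{\{s<\tau_V\}}\,A_t\circ\theta_s. \tag{1}$$

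Fix a Borel function $\phi\in L^2$ with $0<\phi\le1$. Put
$$h=R_1\phi,\qquad \hat h=\hat G_1\phi,\qquad \bar h^V=\hat h|_V\wedge\hat G_1^V\phi,$$
where $\hat G_\alpha$ and $\hat G^V_\alpha$ are the co-resolvents of the form and of its part on $V$. The *energy* of an AF of $X^V$ is
$$e^V(A)=\lim_{t\downarrow0}\frac1{2t}\mathbb E_{\bar h^V\cdot m}[A_t^2].$$

- $\dot{\mathcal M}^V$ consists of the AFs $M$ of $X^V$ such that $e^V(M)<\infty$, and $\mathbb E_xM_t^2<\infty$ and $\mathbb E_xM_t=0$ for all $t$ and q.e. $x\in V$.
- $\mathcal N_c^V$ consists of the continuous AFs $N$ of $X^V$ such that $e^V(N)=0$, and $\mathbb E_x|N_t|<\infty$ for all $t$ and q.e. $x\in V$.
- $\dot{\mathcal M}_{loc}$ consists of the local AFs $M$ for which there are $\{V_n\},\{E_n\}\in\Theta$ and $M^{(n)}\in\dot{\mathcal M}^{V_n}$ with $E_n\subset V_n$ and $M_{t\wedge\tau_{E_n}}=M^{(n)}_{t\wedge\tau_{E_n}}$ for all $t\ge0$.
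- $\mathcal N_{c,loc}$ is defined in the same way from the classes $\mathcal N_c^{V_n}$.

**Theorem 1.** *For every $u\in\mathcal D_{loc}$ there are $M^{[u]}\in\dot{\mathcal M}_{loc}$ and $N^{[u]}\in\mathcal N_{c,loc}$ such that*
$$\tilde u(X_t)-\tilde u(X_0)=M^{[u]}_t+N^{[u]}_t,\qquad t\ge0,\quad \mathbb P_x\text{-a.s. for q.e. }x.$$
*The functional $M^{[u]}$ is a local martingale on $[\![0,\zeta[\![$. The pair is unique in $\dot{\mathcal M}_{loc}\times\mathcal N_{c,loc}$ up to equivalence of local AFs.*

### Standard facts

Besides basic martingale and Markov process theory, we use the following foundational facts [MOR, Fi, Ku].

**(A)** $P_t$ is a contraction on $L^2$, so
$$Q_t(v):=t^{-1}(v-P_tv,v)\ge0\qquad(v\in L^2).$$
If $v\in\mathcal D$, then $v^+,\,v^+\wedge1\in\mathcal D$, and $Q_t(v)\to\mathcal E(v,v)$ as $t\downarrow0$ [AFRS, Theorem 3.4]. The *potentials* $R_1f$, with $f\in L^2$ bounded and Borel, are quasi-continuous and dense in $\mathcal D$.

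**(B)** Given countably many nests, there is a nest of compact sets, each of which lies in some member of every given nest. Members of $\mathcal D$ have quasi-continuous versions, which we always use. Quasi-continuous functions that agree a.e. on a quasi-open set agree q.e. there. A convergent sequence in $\mathcal D$ has a subsequence that converges uniformly on each member of some nest.

**(C)** For every nest, $\tau_{F_n}\uparrow\zeta$ a.s. A nearly Borel set $B$ is exceptional if, for each compact $K\subset B$, we have $\mathbb P_x(\sigma_K<\infty)=0$ for a.e. $x$. Each exceptional set lies in a Borel exceptional set that the process does not hit from outside.

**(D)** For quasi-open $V$, the process $X^V$ is associated with the part of the form on $V$.

By (C) we may discard exceptional sets, and take quasi-open sets and quasi-continuous functions to be Borel. Also by (C), a quasi-continuous function is a.s. continuous along the path on $[0,\zeta)$.

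Given $\{U_j\}\in\Theta$, (B) provides a nest of compact sets $F_n$ on each of which the $U_j$ form an increasing, relatively open cover. By compactness,
$$\text{each }F_n\text{ lies in some }U_j,\quad\text{and hence }\tau_{U_j}\uparrow\zeta\text{ a.s.} \tag{2}$$

## 3. Three lemmas

Write $J_t(dx,dy)=m(dx)P_t(x,dy)$, a measure on $E\times E$.

**Lemma 1.** *Let $r,\chi\in L^2$ and $\varepsilon>0$. If $\chi=1$ and $|r|\le\varepsilon$ on a Borel set $F$, then*
$$\frac1t\iint_{F\times F}(r(y)-r(x))^2\,dJ_t\le4\big(Q_t(r)+\varepsilon^2Q_t(\chi)\big).$$

*Proof.* Let $z=(r,\varepsilon\chi):E\to\mathbb R^2$. By the definition of $Q_t$,
$$Q_t(r)+\varepsilon^2Q_t(\chi)=Q_t(|z|)+\frac1t\iint\big(|z(x)||z(y)|-z(x)\cdot z(y)\big)\,dJ_t.$$
Both $Q_t(|z|)$ and the integrand are nonnegative. For $x,y\in F$, put $a=z(x)$ and $b=z(y)$. Then $|a|^2,|b|^2\le2\varepsilon^2$, so
$$\varepsilon^2(r(y)-r(x))^2=\det(a,b)^2=|a|^2|b|^2-(a\cdot b)^2\le4\varepsilon^2\big(|a||b|-a\cdot b\big).\qquad\square$$

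For a Borel set $V$ let $\nu_V=1_V\phi\cdot m$. For a measurable process $A$ define
$$\|A\|_V^2=\limsup_{t\downarrow0}\frac1t\,\mathbb E_{\nu_V}\int_0^\infty e^{-s}(A_{s+t}-A_s)^2\,ds. \tag{3}$$
This is a seminorm with values in $[0,\infty]$, and it increases with $V$.

**Lemma 2.** *Let $V$ be quasi-open.*

*(a) For an AF $A$ of $X^V$, the expectation in (3) equals $\mathbb E_{\bar h^V\cdot m}[A_t^2]$. Thus $e^V(A)$ exists exactly when (3) is a limit, and then $2e^V(A)=\|A\|_V^2$.*

*(b) Suppose that $D$ is a right-continuous square-integrable $\mathbb P_x$-martingale with $D_0=0$, for a.e. $x\in V$. Then (3) is a limit for $D$, and*
$$\|D\|_V^2=\mathbb E_{\nu_V}\int_0^\infty e^{-s}D_s^2\,ds.$$

*Proof.* (a) For $q\ge0$ on $E$, (D) and duality give
$$\int_V q\,\hat G_1^V\phi\,dm=\mathbb E_{\nu_V}\int_0^{\tau_V}e^{-s}q(X_s)\,ds\le\int_E q\,\hat h\,dm. \tag{4}$$
Hence $\bar h^V=\hat G^V_1\phi$. Now take $q(x)=1_V(x)\mathbb E_xA_t^2$, and use (1) and the Markov property.

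(b) Write $\mathbb E_xD_s^2=\beta_x((0,s])$ for a measure $\beta_x$ on $(0,\infty)$, and put $\beta=\int\beta_x\,\nu_V(dx)$. Since $\mathbb E_x(D_{s+t}-D_s)^2=\beta_x((s,s+t])$, the quantity under the limsup in (3) is
$$\int\Big(\frac1t\int_{(r-t)^+}^re^{-s}\,ds\Big)\beta(dr).$$
The bracket tends to $e^{-r}$ and is at most $e^{1-r}$ for $t\le1$. So the limit is $\int e^{-r}\beta(dr)$, by dominated convergence if this integral is finite and by Fatou's lemma otherwise. Finally, $\int e^{-r}\beta(dr)=\int_0^\infty e^{-s}\beta((0,s])\,ds$. $\square$

**Lemma 3.** *Let $\Gamma$ be an event such that $\{t<\zeta\}\cap\theta_t^{-1}\Gamma\uparrow\Gamma$ a.s. as $t\downarrow0$. If $\mathbb P_x(\Gamma)=0$ for a.e. $x$, then this holds for q.e. $x$.*

*Proof.* Off an exceptional set, $p(x)=\mathbb P_x(\Gamma)$ satisfies $P_tp\uparrow p$. So $p$ is excessive, and hence nearly Borel. For compact $K\subset\{p>0\}$ and a.e. $x$,
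$$\mathbb E_x[p(X_{\sigma_K});\sigma_K<\infty]\le p(x)=0.$$
By (C), the set $\{p>0\}$ is exceptional. $\square$

## 4. Proof of Theorem 1

### Step 1. The approximating sequence and the localizing sets

Choose $\{U_j\}\in\Theta$ and $u_j\in\mathcal D$ with $\tilde u=u_j$ q.e. on $U_j$. By (A), (B) and (2), there is a nest of compact sets $F_n$ such that, on each $F_n$:

- $h$, $\hat h$ and $\tilde u$ are continuous;
- $\tilde u=u_{j(n)}$ for some $j(n)$;
- every $u_j$ is the uniform limit of potentials that also converge to $u_j$ in $\mathcal D$.

We can therefore pick potentials $v_k=R_1f_k$ such that $r_k=v_k-u_{j(k)}$ satisfies
$$\mathcal E(r_k,r_k)\le4^{-k},\qquad\text{and on }F_k:\quad r_k=v_k-\tilde u,\quad|r_k|\le2^{-k}. \tag{5}$$
Since $h>0$, the function $\chi_n=(a_nh)\wedge1\in\mathcal D$ equals $1$ on $F_n$ when $a_n$ is large. In particular $m(F_n)<\infty$.

By the definition of a nest, there are $g_k\in\mathcal D$ vanishing off $F_k$ with $g_k\to h$ in $\mathcal D$. A subsequence converges q.e. Thus
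$$w=\sum_{k\ge1}2^{-k}(g_k^+\wedge1)$$
is quasi-continuous, positive q.e., and at most $2^{-n}$ off $F_n$.

The events $\Gamma_c=\{0<\zeta<\infty,\ \lim_{s\uparrow\zeta}w(X_s)=c\}$ are disjoint. So all but countably many are $\mathbb P_m$-null, and hence a.s. null by Lemma 3. Choose such a level $c_n\in(2^{-n},2^{1-n})$, and put
$$V_n=\{w>c_n\}\subset F_n,\qquad\tau_n=\tau_{V_n},\qquad\|A\|_n=\|A_{\cdot\wedge\tau_n}\|_{V_n}.$$
Then $\{V_n\}\in\Theta$. Since paths are continuous and $F_n$ is closed,
$$X_{t\wedge\tau_n}\in F_n\cup\{\Delta\}\quad\text{for all }t,\text{ if }X_0\in V_n. \tag{6}$$

### Step 2. The energy estimate

Define
$$\begin{aligned}
N^k_t&=\int_0^t(v_k-f_k)(X_s)\,ds,\\
M^k_t&=v_k(X_t)-v_k(X_0)-N^k_t,\\
A^k_t&=(v_k-\tilde u)(X_t)-(v_k-\tilde u)(X_0).
\end{aligned}$$
By the Markov property, $M^k$ is an additive, right-continuous $(\mathcal F_t)$-martingale under every $\mathbb P_x$. It is bounded by a constant times $1+t$. Also $\|N^k\|_n=0$, because $N^k$ is uniformly Lipschitz in $t$ and $\nu_{V_n}$ is finite.

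Let $k\ge n$ and $X_0\in V_n$. By (5) and (6),
$$\big(A^k_{(s+t)\wedge\tau_n}-A^k_{s\wedge\tau_n}\big)^2\le1_{\{s+t<\tau_n\}}\big(r_k(X_{s+t})-r_k(X_s)\big)^2+4^{1-k}\,1_{\{s<\tau_n\le s+t\}}.$$
Insert this in (3). By the Markov property and (4), the first term contributes at most
$$\Big(\sup_{F_n}|\hat h|\Big)\,\frac1t\iint_{F_n\times F_n}(r_k(y)-r_k(x))^2\,dJ_t.$$
The second term vanishes outside an $s$-interval of length $t$, so it contributes at most $4^{1-k}m(F_n)$. Lemma 1 with $\varepsilon=2^{-k}$, together with (A) and (5), gives
$$\|A^k\|_n\le C_n2^{-k},\qquad C_n^2=4\big(1+\mathcal E(\chi_n,\chi_n)\big)\sup_{F_n}|\hat h|+4m(F_n). \tag{7}$$
Since $M^l-M^k=A^l-A^k-N^l+N^k$, it follows that
$$\|M^l-M^k\|_n\le2C_n2^{-k}\qquad(l\ge k\ge n). \tag{8}$$

### Step 3. Convergence from quasi-every starting point

Put $D^k=M^{k+1}-M^k$ and
$$\psi_n(x)=\sum_{k\ge1}2^k\,\mathbb E_x\int_0^\infty e^{-s}(D^k_{s\wedge\tau_n})^2\,ds,\qquad x\in V_n.$$
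This function is Borel off an exceptional set, since continuity of $w(X)$ lets us compute $\tau_n$ from the path at rational times. Each summand is bounded. Lemma 2(b) and (8) therefore give $\int\psi_n\,d\nu_{V_n}<\infty$, so $\psi_n<\infty$ a.e. on $V_n$.

We claim that $\psi_n<\infty$ q.e. on $V_n$. Let $K\subset\{\psi_n=\infty\}$ be compact, let $\sigma=\sigma_K$, and let $l\ge n$. Optional stopping gives $\psi_l\ge\psi_n=\infty$ on $K$. It also gives
$$\mathbb E_x(D^k_{s\wedge\tau_l})^2\ge\mathbb E_x\big(D^k_{s\wedge\tau_l}-D^k_{s\wedge\sigma\wedge\tau_l}\big)^2.$$
By additivity and the strong Markov property,
$$\psi_l(x)\ge\mathbb E_x\big[e^{-\sigma}\psi_l(X_\sigma);\ \sigma<\tau_l\big].$$
Hence $\mathbb P_x(\sigma<\tau_l)=0$ for a.e. $x\in V_l$. Letting $l\to\infty$ gives $\mathbb P_x(\sigma<\infty)=0$ for a.e. $x$, and (C) proves the claim.

Since $\mathbb E_x(D^k_{s\wedge\tau_n})^2$ increases in $s$, Doob's inequality gives
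$$\mathbb E_x\sup_{s\le t}(D^k_{s\wedge\tau_n})^2\le4e^t\,2^{-k}\psi_n(x).$$
So, for q.e. $x\in V_n$, the martingales $M^k_{\cdot\wedge\tau_n}$ converge uniformly on bounded intervals, both $\mathbb P_x$-a.s. and in $L^2(\mathbb P_x)$. By (5) and (6), $A^k_{\cdot\wedge\tau_n}\to0$ uniformly. Thus $N^k_{\cdot\wedge\tau_n}$ converges in the same two senses.

### Step 4. The decomposition

Define
$$N_t=\lim_{k\to\infty}N^k_t,\qquad M_t=\tilde u(X_t)-\tilde u(X_0)-N_t,$$
with $N_t=0$ where there is no finite limit. These processes are adapted and constant from $\zeta$ on. The identity in Theorem 1 holds by definition.

By Step 3, for q.e. $x\in V_n$, the process $N_{\cdot\wedge\tau_n}$ is continuous and square-integrable under $\mathbb P_x$. Moreover, $M_{\cdot\wedge\tau_n}=\lim_kM^k_{\cdot\wedge\tau_n}$ is a square-integrable $(\mathcal F_t)$-martingale with mean zero. Since $\tau_n\uparrow\zeta$, the process $M$ is a local martingale on $[\![0,\zeta[\![$.

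*Energy.* Lemma 2(b), Fatou's lemma and (8) give $\|M-M^k\|_n\le2C_n2^{-k}$ for $k\ge n$. Lemma 2(b) also gives $\|M^k\|_n<\infty$, so $\|M\|_n<\infty$. From $N=N^k+(M^k-M)-A^k$ and (7) we get $\|N\|_n\le3C_n2^{-k}$ for all $k\ge n$. Hence $\|N\|_n=0$.

*Additivity.* Let $\Lambda$ be the a.s. event on which:

- the path is continuous on $[0,\zeta)$;
- each segment $X([0,s])$ with $s<\zeta$ lies in some $V_l$;
- $N^k$ converges uniformly on $[0,t\wedge\tau_n]$ for all $t$ and $n$.

This event is shift-invariant, because $X([0,s])\subset V_l$ and $l\ge n$ imply $s+\tau_n\circ\theta_s\le\tau_l$. On $\Lambda$, both $M$ and $N$ are continuous on $[0,\zeta)$, and the additivity of $N^k$ passes to the limit. So $M$ and $N$ are local AFs, and their versions stopped at $\tau_n$ satisfy (1) for $V=V_n$.

*Adaptedness to $X^{V_n}$.* The stopped functionals are adapted to the stopped path $X_{\cdot\wedge\tau_n}$. It suffices to recover $X_{\tau_n}$, on $\{0<\tau_n<\infty\}$, from the path before $\tau_n$. By the choice of $c_n$, a.s.
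$$X_{\tau_n}=\begin{cases}\lim_{s\uparrow\tau_n}X_s&\text{if }\lim_{s\uparrow\tau_n}w(X_s)=c_n,\\ \Delta&\text{otherwise.}\end{cases}$$

Lemma 2 now shows that $M_{\cdot\wedge\tau_n}\in\dot{\mathcal M}^{V_n}$ and $N_{\cdot\wedge\tau_n}\in\mathcal N_c^{V_n}$. Taking $E_n=V_n$ gives $M\in\dot{\mathcal M}_{loc}$ and $N\in\mathcal N_{c,loc}$.

### Step 5. Uniqueness

Let $(M,N)$ and $(M',N')$ be two decompositions. Let $W_n$ be the intersection of the four sets $E_n$ in their definitions, so that $\{W_n\}\in\Theta$. Fix $n$ and put
$$W=W_n,\qquad\sigma=\tau_W,\qquad Y=N'^{(n)}-N^{(n)},\qquad Z=(M^{(n)}-M'^{(n)})_{\cdot\wedge\sigma}.$$
Then $Z=(M-M')_{\cdot\wedge\sigma}=Y_{\cdot\wedge\sigma}$. Lemma 2(a) gives $\|Y\|_W=0$.

By (1) and the Markov property, members of $\dot{\mathcal M}^V$ are $(\mathcal F_t)$-martingales. So $Z$ is a continuous square-integrable martingale for q.e. starting point in $W$. Put $Z_s^*=\sup_{r\le s}|Z_r|$. By Lemma 2 and Doob's inequality, $\xi=\int_0^\infty e^{-s}(Z_s^*)^2ds$ is $\mathbb P_{\nu_W}$-integrable.

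Splitting the integral at $(\sigma-t)^+$ gives
$$\frac1t\int_0^\infty e^{-s}(Z_{s+t}-Z_s)^2ds\le\frac1t\int_0^\infty e^{-s}(Y_{s+t}-Y_s)^2ds+1_{\{\sigma<\infty\}}\sup_{(\sigma-t)^+\le s\le\sigma}e^{-s}(Z_\sigma-Z_s)^2.$$
The last term tends to $0$ by continuity, and it is at most $4e\,\xi$ for $t\le1$. Hence $\|Z\|_W=0$. By Lemma 2(b), $Z=0$ $\mathbb P_x$-a.s. for a.e. $x\in W$.

Let $n\to\infty$ and use (2). The event
$$\Gamma=\{M-M'\text{ is not constant on }[0,\zeta)\}$$
is then $\mathbb P_x$-null for a.e. $x$. By additivity and right-continuity, Lemma 3 applies to $\Gamma$. So $M=M'$, and therefore $N=N'$, on $[0,\zeta)$ a.s. This proves Theorem 1. $\blacksquare$

## 5. The transformation formula

The other principal result of [MMS], their Theorem 3.10, also holds without local control. Write $M^c$ for the continuous martingale part of $M$. In [MMS] the integral $f\cdot M$ is characterized by its brackets with other martingale functionals, so it is the Itô integral $\int f(X_s)\,dM_s$.

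**Theorem 2.** *Let $u=(u_1,\dots,u_d)$ with $u_i\in\mathcal D_{loc}$, and let $\Phi\in C^1(\mathbb R^d)$. Then $u_0:=\Phi(u)\in\mathcal D_{loc}$, and a.s.*
$$M_t^{[u_0],c}=\sum_{i=1}^d\int_0^t\partial_i\Phi(\tilde u(X_s))\,dM_s^{[u_i],c},\qquad t<\zeta.$$

*Proof. Membership in $\mathcal D_{loc}$.* Choose $F_n,\chi_n,g_n$ as in Step 1, simultaneously for $u_1,\dots,u_d$. Fix $n$ and $a>2\sup_{F_n}|\Phi(\tilde u)|$. Put $\vartheta=\arcsin(\Phi(\tilde u)/a)$ on $F_n$, and $\vartheta=0$ elsewhere.

On $F_n$, the function $\vartheta$ is a Lipschitz function of $\tilde u$, and each $\tilde u_i$ is bounded and agrees with a member of $\mathcal D$. Lemma 1 therefore gives
$$\iint_{F_n\times F_n}(\vartheta(x)-\vartheta(y))^2\,dJ_t=O(t).$$
The function $\rho=1\wedge n\sum_{k\le n}g_k^+$ belongs to $\mathcal D$ and vanishes off $F_n$. Hence
$$Q_t(\rho\sin\vartheta)+Q_t(\rho\cos\vartheta)=Q_t(\rho)+\frac1t\iint\rho(x)\rho(y)\big(1-\cos(\vartheta(x)-\vartheta(y))\big)\,dJ_t$$
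is bounded in $t$. Both terms on the left are nonnegative. So, for $v=\rho u_0=a\rho\sin\vartheta$,
$$\alpha(v-\alpha R_\alpha v,v)=\alpha^2\int_0^\infty te^{-\alpha t}Q_t(v)\,dt$$
is bounded in $\alpha$. This is the standard criterion for $v\in\mathcal D$ [MR, Theorem I.2.13]. Finally, $v=u_0$ on $\{n\sum_{k\le n}g_k^+>1\}$, and these sets form a member of $\Theta$.

*The formula.* We use the usual quadratic-variation argument for Dirichlet processes (cf. [Fö]). Let $Z$ be the left side minus the right side. Fix $n$ and $T$. Let $W$ be the intersection of the sets $V_n$ constructed for $u_0,\dots,u_d$, and work under the finite measure $\mathbb P_{\nu_W}$. Then $Z_{\cdot\wedge\tau_W}$ is a continuous local martingale.

Each $N^{[u_i]}$, stopped at its own $\tau_n$, is continuous and has $\|\cdot\|_W=0$. For $G\ge0$, the quantity $t^{-1}\int_0^\infty G(s)\,ds$ is the average over $b\in(0,t)$ of $\sum_{k\ge0}G(b+kt)$. So (3) provides deterministic partitions of $[0,T]$, with mesh tending to $0$, along which the sums of squared increments of all these $d+1$ processes tend to $0$ in measure.

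Write $\delta$ for increments along these partitions. Let $H$ be càdlàg and adapted, evaluated at left endpoints. On $\{T<\tau_W\}$, the Cauchy–Schwarz inequality removes the contribution of $N^{[u_i]}$, and so, in measure,
$$\sum H\,\delta\tilde u_i(X)\,\delta Z\longrightarrow\int_0^TH\,d\langle M^{[u_i],c},Z\rangle\qquad(0\le i\le d).$$
On the same event, Taylor's formula gives, uniformly over the partition,
$$\delta\tilde u_0(X)=\sum_{i=1}^d\partial_i\Phi(\tilde u(X))\,\delta\tilde u_i(X)+o(|\delta\tilde u(X)|).$$
Multiply by $\delta Z$ and sum. Since $\sum|\delta\tilde u(X)||\delta Z|$ is bounded in measure, we obtain $\langle Z,Z\rangle_T=0$ on $\{T<\tau_W\}$.

As $n$ and $T$ are arbitrary, $Z=0$ on $[0,\zeta)$, $\mathbb P_x$-a.s. for a.e. $x$. Continuous parts of additive martingales, and Itô integrals of functions of $X$ against them, are a.s. additive [CJPS]. Lemma 3 therefore extends the conclusion to q.e. $x$, as in Step 5. $\blacksquare$

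## References

[AFRS] S. Albeverio, R. Z. Fan, M. Röckner, W. Stannat, A remark on coercive forms and associated semigroups, *Oper. Theory Adv. Appl.* 78 (1995), 1–8.

[CJPS] E. Çinlar, J. Jacod, P. Protter, M. J. Sharpe, Semimartingales and Markov processes, *Z. Wahrsch. Verw. Gebiete* 54 (1980), 161–219.

[CMS] C.-Z. Chen, L. Ma, W. Sun, Stochastic calculus for Markov processes associated with semi-Dirichlet forms, *Tohoku Math. J.* 70 (2018), 97–119; arXiv:1406.2351.

[Fi] P. J. Fitzsimmons, On the quasi-regularity of semi-Dirichlet forms, *Potential Anal.* 15 (2001), 151–185.

[Fö] H. Föllmer, Dirichlet processes, *Lecture Notes in Math.* 851, Springer, 1981, 476–478.

[Fu] M. Fukushima, A decomposition of additive functionals of finite energy, *Nagoya Math. J.* 74 (1979), 137–168.

[Ku] K. Kuwae, Maximum principles for subharmonic functions via local semi-Dirichlet forms, *Canad. J. Math.* 60 (2008), 822–874.

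[MMS] L. Ma, Z.-M. Ma, W. Sun, Fukushima's decomposition for diffusions associated with semi-Dirichlet forms, *Stoch. Dyn.* 12 (2012); arXiv:1104.2951, whose numbering we follow.

[MOR] Z.-M. Ma, L. Overbeck, M. Röckner, Markov processes associated with semi-Dirichlet forms, *Osaka J. Math.* 32 (1995), 97–119.

[MR] Z.-M. Ma, M. Röckner, *Introduction to the Theory of (Non-Symmetric) Dirichlet Forms*, Springer, 1992.

[MSW] Z.-M. Ma, W. Sun, L.-F. Wang, Fukushima type decomposition for semi-Dirichlet forms, *Tohoku Math. J.* 68 (2016); arXiv:1402.4341.

[O] Y. Oshima, *Semi-Dirichlet Forms and Markov Processes*, De Gruyter, 2013.

[RV] F. Russo, P. Vallois, The generalized covariation process and Itô formula, *Stochastic Process. Appl.* 59 (1995), 81–104.
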